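# An elementary proof of the Judge–Keith–Zanello theorem on odd values of the partition function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Judge, Keith and Zanello showed that if one of several multipartition functions is odd with positive density, then so is the partition function. Their proof rests on twelve congruences, five of which they established with modular forms and a computer. We prove all twelve by one short argument. It uses Jacobi's triple product and the fact that two unit vectors in an integral lattice are parallel or orthogonal.

## 1. Introduction

Let $P(q)=\prod_{n\ge1}(1-q^n)^{-1}$, and define $p_t(n)$ by $P(q)^t=\sum_{n\ge 0} p_t(n)q^n$. Thus $p_1$ is the partition function. Put

$$N_t(x)=\#\{0\le n\le x: p_t(n)\text{ is odd}\},\qquad \bar\delta_t=\limsup_{x\to\infty}\frac{N_t(x)}{x},$$

and write $\delta_t$ for the limit when it exists. We prove the main theorem of [JKZ] (Theorem 2 there), in a form that does not assume that the limits exist.

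**Theorem 1.** *If $\bar\delta_T>0$ for some $T\in\{5,7,11,13,17,19,23,25\}$, then $\bar\delta_1>0$. Moreover, $\bar\delta_T>0$ implies $\bar\delta_t>0$ for*

$$(T,t)=(27,9),\ (9,3),\ (25,5),\ (15,3),\ (21,3),\ (27,3).$$

*In particular, the same implications hold for the densities $\delta_T,\delta_t$ when they exist.*

### Previous proofs

Judge, Keith and Zanello [JKZ] deduce the theorem from the twelve congruences (2) below. They derive seven of these, one at a time, from identities of Ramanujan, Zuckerman, Chan, Chan–Lewis, Lin and others. For the other five they use Radu's theory of Ramanujan–Kolberg identities, bounds for orders at cusps, Sturm's theorem, and a computer check of thousands of coefficients. They state that they could not find algebraic proofs of those five.

Judge and Zanello [JZ] conjectured an infinite family of similar congruences, and Chen [Ch] proved it for infinitely many moduli, including all odd primes. From Chen's theorem, Zanello [Z] deduced the following, assuming that the relevant densities exist: $\delta_T>0$ implies $\delta_1>0$ for every $T$ prime to $6$, and implies $\delta_3>0$ for every $T\equiv3\pmod 6$.

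The shortest route that I know to the seven congruences with $t=1$ is in recent work of Wang [W, §2], which treats every prime $\ell>3$. It applies a Hecke operator to the modular function $j(3z)^{1/3}$ on $\Gamma_0(9)$ and controls the four cusps with the Fricke involution. As far as I know, every earlier proof of the full theorem uses modular forms.

### What is new

The contribution of this paper is the proof. We lift the twelve congruences to one identity over $\mathbb Z$, and prove that identity by showing that two lattices are isometric. The only result quoted is Jacobi's triple product. There are no modular forms, transformation laws or machine computations. The numerical input consists of the expansions (3) and six explicit vectors.

In particular, we obtain algebraic proofs of the five cases for which [JKZ] had none. We recover Theorems 2, 3 and 4 of [JKZ] in full. We do not reprove the later infinite families in [Ch], [Z] and [W].

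## 2. An identity that implies the theorem

Throughout, $k$ runs over the positive odd integers, and

$$S(q)=\prod_k(1+q^k).$$

Choose a list of weights $w=(w_1,\dots,w_h)$ and a prime $\ell$ from the same row of the table below. There are twelve choices. Set

$$t=w_1+\dots+w_h,\qquad b=\ell-\frac{t(\ell^2-1)}{24},\qquad F(q)=\prod_{i=1}^hS(q^{w_i})=\sum_{n\ge0}c(n)q^n .$$

| $w$ | $t$ | $\ell$ | $b$ (respectively) |
|---|---|---|---|
| $(1)$ | $1$ | $5,7,11,13,17,19,23$ | $4,5,6,6,5,4,1$ |
| $(1,1,1)$ | $3$ | $3,5,7$ | $2,2,1$ |
| $(1,4)$ | $5$ | $5$ | $0$ |
| $(1,8)$ | $9$ | $3$ | $0$ |

**Theorem 2.** *In each of the twelve cases,*

$$F(q)^\ell=F(q^\ell)+\ell\sum_{n\ge0}c(\ell n+b)\,q^{n+1}.\tag{1}$$

**Proof of Theorem 1 from Theorem 2.** Modulo $2$ we have $f(q^2)\equiv f(q)^2$ for every $f\in\mathbb Z[[q]]$. Hence

$$S(q)\equiv\prod_k(1-q^k)=\frac{P(q^2)}{P(q)}\equiv P(q).$$

Each weight is a power of $2$, so $F\equiv P^t$. Thus (1) reduces to

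$$P(q)^{\ell t}\equiv P(q^\ell)^t+\sum_{n\ge0}p_t(\ell n+b)\,q^{n+1}\pmod 2.\tag{2}$$

These are the twelve congruences of [JKZ, Theorem 3]. Counting odd coefficients up to $q^x$ gives

$$N_{\ell t}(x)\le N_t(x/\ell)+N_t(\ell x),\qquad\text{so}\qquad \bar\delta_{\ell t}\le(\ell+\ell^{-1})\,\bar\delta_t .$$

This proves every implication in Theorem 1 except those for $(25,1)$ and $(27,3)$. These follow from the chains $25\to5\to1$ and $27\to9\to3$. ∎

## 3. Proof of Theorem 2

Multiplying out $(1+q)(1+q^3)(1+q^5)$ gives

$$S=1+q+q^3+q^4+q^5+q^6+O(q^7),\qquad S^3=1+3q+3q^2+O(q^3).\tag{3}$$

Therefore $c(b)=t$ in the first two rows of the table. In the last two rows, $c(b)=c(0)=1$.

Let $m=(\ell-1)/2$ and $r=(1,2,\dots,m)\in\mathbb Z^m$. On $(\mathbb R^m)^h$ use the inner product $\langle x,y\rangle=\sum_i w_i\,(x_i\cdot y_i)$, and call $|x|^2=\langle x,x\rangle$ the *norm* of $x$. Put

$$\Lambda=(\mathbb Z^m)^h,\qquad \rho=(r,\dots,r)\in\Lambda .$$

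Since $r\cdot r=\ell(\ell^2-1)/24$, we have $|\rho/\ell|^2=1-b/\ell$.

For $X\subseteq\frac1\ell\Lambda$, write $\theta(X)=\sum_{x\in X}q^{|x|^2}$. All series below are formal power series in a fractional power of $q$.

### Step 1. The three terms of (1) come from lattice sums

Jacobi's triple product [A, Theorem 2.8] states that

$$\sum_{n\in\mathbb Z}z^nq^{n^2}=D(q)\prod_k(1+zq^k)(1+z^{-1}q^k),\qquad D(q)=\prod_{n\ge1}(1-q^{2n}).$$

Multiplying its instances at $z,z^2,\dots,z^m$ gives

$$\sum_{x\in\mathbb Z^m}z^{x\cdot r}q^{x\cdot x}=\frac{D(q)^m}{S(q)}\,\Pi(z,q),\qquad \Pi(z,q)=\prod_k\prod_{j=-m}^{m}(1+z^jq^k).$$

Replace $(z,q)$ by $(z^{w_i},q^{w_i})$ and multiply over $i$. This gives

$$\sum_{x\in\Lambda}z^{\langle x,\rho\rangle}q^{|x|^2}=C(q)\prod_{i=1}^h\Pi(z^{w_i},q^{w_i}),\tag{4}$$

where $C(q)\in1+q\mathbb Z[[q]]$ does not depend on $z$.

Three values of $\Pi$ are immediate.

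- $\Pi(1,q)=S(q)^\ell$.
- $\Pi(\zeta,q)=S(q^\ell)$ for every primitive $\ell$-th root of unity $\zeta$, because $\prod_{j=-m}^m(1+\zeta^jy)=1+y^\ell$.
- $\Pi(q^{2/\ell},q)=S(q^{1/\ell})$, because $\ell k+2j$ takes each positive odd value exactly once.

Put $z=1$, $z=\zeta$ and $z=q^{2/\ell}$ in (4), noting that each $\zeta^{w_i}$ is again primitive. In the third case, multiply by $q^{|\rho/\ell|^2}$ to complete the square. We obtain

$$\theta(\Lambda)=C(q)F(q)^\ell,\qquad \sum_{x\in\Lambda}\zeta^{\langle x,\rho\rangle}q^{|x|^2}=C(q)F(q^\ell),\tag{5}$$

$$\theta(\Lambda+\rho/\ell)=C(q)\,q^{1-b/\ell}F(q^{1/\ell}).\tag{6}$$

### Step 2. Two families of sets

Define

$$X_a=\{x\in\Lambda:\ \langle x,\rho\rangle\equiv a \pmod \ell\}\qquad(0\le a<\ell),$$

$$Y_a=\{y\in\Lambda+a\rho/\ell:\ |y|^2\in\mathbb Z\}\qquad(0<a<\ell).$$

Keeping only the integer powers of $q$ in (6) gives

$$\theta(Y_1)=C(q)\sum_{n\ge0}c(\ell n+b)\,q^{n+1}.\tag{7}$$

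For $0<a<\ell$, the numbers $a,2a,\dots,ma$ are congruent modulo $\ell$ to $1,2,\dots,m$, up to order and signs. So a signed permutation of the coordinates, the same in each block $\mathbb Z^m$, gives an isometry $g$ of $\Lambda$ with $g\rho\equiv a\rho\pmod{\ell\Lambda}$. Then $gY_1=Y_a$. Also $gX_a=X_1$, since $\langle x,\rho\rangle=\langle gx,g\rho\rangle\equiv a\langle gx,\rho\rangle \pmod \ell$. Hence

$$\theta(X_a)=\theta(X_1),\qquad \theta(Y_a)=\theta(Y_1)\qquad(0<a<\ell).\tag{8}$$

By (7) and (8), each $Y_a$ contains exactly $c(b)\ge1$ unit vectors.

### Step 3. The key lemma

**Lemma.** *The disjoint union $\Lambda'=X_0\cup Y_1\cup\dots\cup Y_{\ell-1}$ is a lattice isometric to $\Lambda=X_0\cup X_1\cup\dots\cup X_{\ell-1}$.*

**Proof.** The union is disjoint because the first coordinate of $\rho$ is $1$. Fix a unit vector $e\in Y_1$. Since $e\in\Lambda+\rho/\ell$, every $x\in\Lambda$ has $\langle x,e\rangle\in\frac1\ell\mathbb Z$, and $\langle x,e\rangle\in\mathbb Z$ exactly when $x\in X_0$. For $x\in\Lambda$ and $0<a<\ell$, the norm

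$$|x+ae|^2=|x|^2+2a\langle x,e\rangle+a^2$$

is therefore an integer exactly when $x\in X_0$. Thus $Y_a=X_0+ae$.

As $\ell e\in X_0$, it follows that $\Lambda'=X_0+\mathbb Ze$. This is a lattice, and all its inner products are integers. The sublattice $X_0$ has index $\ell$ in both $\Lambda$ and $\Lambda'$, so $\Lambda$ and $\Lambda'$ have the same covolume.

It now suffices to find $mh$ pairwise orthogonal vectors in $\Lambda'$ with the same norms as the coordinate vectors of $\Lambda$. Such vectors span a sublattice isometric to $\Lambda$, and equality of covolumes forces this sublattice to be all of $\Lambda'$.

*First two rows.* Here all weights are $1$ and $c(b)=t=h$. So $\Lambda'$ contains at least $(\ell-1)h=2mh$ unit vectors. If $u\ne\pm v$ are two of them, then $\langle u,v\rangle$ is an integer of absolute value less than $1$, hence $0$. This gives $mh$ orthonormal vectors.

*Third row.* Here the norm is $x_1^2+x_2^2+4x_3^2+4x_4^2$ and $\rho=(1,2,1,2)$. The vectors

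$$\tfrac15(1,2,1,2),\ \ \tfrac15(-4,-8,1,2)\ \in Y_1,\qquad \tfrac15(2,-1,2,-1),\ \ \tfrac15(-8,4,2,-1)\ \in Y_2$$

are pairwise orthogonal, with norms $1,4,1,4$.

*Fourth row.* Here the norm is $x_1^2+8x_2^2$ and $\rho=(1,1)$. The vectors $\frac13(1,1)$ and $\frac13(-8,1)$ lie in $Y_1$ and are orthogonal, with norms $1$ and $8$. ∎

### Step 4. Conclusion

The lemma gives $\theta(\Lambda)=\theta(\Lambda')$. By (8), this means that $\theta(X_a)=\theta(Y_1)$ for $0<a<\ell$. Since $\zeta+\dots+\zeta^{\ell-1}=-1$, the two equations in (5) become

$$C(q)F(q)^\ell=\theta(X_0)+(\ell-1)\,\theta(Y_1),\qquad C(q)F(q^\ell)=\theta(X_0)-\theta(Y_1).$$

Subtract the second from the first, substitute (7), and divide by $C(q)$. The result is (1). This completes the proofs of Theorems 2 and 1. ∎

## 4. Remarks

**The three-term congruences.** Theorem 4 of [JKZ] is not needed above, but it follows at once. Let $(\ell,t)$ be $(5,1)$ or $(3,3)$, so that $b=\ell-1$. Keep the exponents divisible by $\ell$ in (2) and replace $q^\ell$ by $q$:

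$$\sum_{n\ge0}p_{\ell t}(\ell n)q^n\equiv P(q)^t+\sum_{n\ge0}p_t(\ell^2n+\ell^2-1)\,q^{n+1}\pmod 2 .$$

Substituting this into (2) for the pair $(\ell,\ell t)$, where $b=0$, gives that theorem:

$$q^2\sum_{n\ge0}p_t(\ell^2n+\ell^2-1)\,q^{n}\equiv P(q)^{\ell^2t}+P(q^\ell)^{\ell t}+qP(q)^t\pmod 2 .$$

**Two examples.** When $t=1$, a single unit vector in $Y_1$ drives the whole proof. For $\ell=5$ it is $\frac15(-4,-3)$, so the congruence for $p(5n+4)$ comes from $3^2+4^2=5^2$. For $\ell=23$ it is $\frac1{23}(1,2,\dots,10,-12)$, so the congruence for $p(23n+1)$ comes from

$$1^2+2^2+\dots+10^2+12^2=23^2.$$

**Sources of the ideas.** The passage from (2) to densities is that of [JKZ]. The lattice $\Lambda'$ is an $\ell$-neighbour of $\Lambda$, a construction that goes back to Kneser [Kn]. The neighbours of $\mathbb Z^m$ defined by $(1,2,\dots,m)$ are studied, for other purposes, by Chenevier [Cv]. For $w=(1)$, formula (6) is the generating function for self-conjugate $\ell$-cores in Garvan, Kim and Stanton [GKS].

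The use of lattices was suggested by Kolitsch's identities for coloured Frobenius partitions [Ko], such as $c\phi_5(n)=p(n/5)+5p(5n-1)$, which have the same shape as (1). When all weights are $1$, identity (1) can be read as a Hecke-type relation for a power of Weber's function $q^{-1/24}S(q)$, and I claim no priority for it as an identity. None of these results is assumed in the proof.
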